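\documentclass[a4paper,10pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\medskip\noindent\textbf{Proof.}}{\hfill\rule{1ex}{1ex}\par\medskip}

\newcommand{\R}{\mathbf{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\OO}{\mathcal{O}_2}
\newcommand{\Fi}{\mathcal{F}^{-1}}
\newcommand{\pa}{\shortparallel}
\newcommand{\Spar}{S_{\pa}}
\newcommand{\Xpar}{X_{\pa}}
\newcommand{\Xopar}{X_{0,\pa}}
\newcommand{\jt}[1]{\langle #1\rangle}
\newcommand{\nn}[2]{\|#1\|_{#2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}

\title{A short proof of vortex-like asymptotics\\ for isentropic compressible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}{\bf Abstract}\end{center}

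Rodrigues showed that near-equilibrium plane compressible flows with
localised vorticity approach the dipole profiles of incompressible
flows, up to sound waves. We give a short proof of his theorem in all
Lebesgue spaces. Point-wise Green kernel bounds, the artificial
viscosity approximation and multiplier theorems are all replaced by one
elementary estimate on an annulus of frequencies. We also determine the
exact range of validity of the last estimate of the theorem, and correct
it outside that range.

\medskip
\noindent{\bf Mathematics subject classification.} 76N99, 35B40, 35Q30.

\medskip
\noindent{\bf Keywords.} Compressible Navier-Stokes equations, long-time
profiles, vortex, diffusion waves, dyadic decomposition.

\section*{Introduction}

This paper is about the way a slightly disturbed viscous fluid filling
the plane comes back to rest. Two effects compete: vorticity diffuses,
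and sound waves travel outwards.

We first recall the profiles created by diffusion. In a fluid of constant
density and kinematic viscosity $\nu$, a well-localised vorticity with
finite energy has zero mean. Gallay and Wayne \cite{GW1,GW2} proved that
it then behaves like a first derivative of the heat kernel
$K_\nu(t,x)=(4\pi\nu t)^{-1}e^{-|x|^2/4\nu t}$. The associated velocity
is the dipole
\begin{equation}\label{dipole}
u^\beta(t)=\nu\,K_{BS}\star\big(\beta\cdot\nabla K_\nu(t)\big),\qquad
K_{BS}(x)=\frac{x^\perp}{2\pi|x|^2},
\end{equation}
where $\beta=(\beta_1,\beta_2)\in\R^2$ and $x^\perp=(-x_2,x_1)$.

In an isentropic compressible fluid, the density $\rho$ and the momentum
$m$ solve
\begin{equation}\label{NS}
\left.\begin{aligned}
\partial_t\rho+\dv m&=0\\
\partial_tm+\dv\Big(\frac{m\otimes m}{\rho}\Big)+\nabla P(\rho)
&=\mu\,\Delta\frac m\rho+(\mu+\lambda)\,\nabla\dv\frac m\rho
\end{aligned}\quad\right\}
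\end{equation}
with $\mu>0$, $\lambda+2\mu>0$ and a smooth pressure law $P$. We fix
$\rho_\star>0$ with $P'(\rho_\star)>0$ and put
\[
c=\sqrt{P'(\rho_\star)},\qquad \nu=\frac{\mu}{\rho_\star},\qquad
\kappa=\frac{\lambda+2\mu}{2\rho_\star},\qquad
X=(\tilde\rho,m)=(\rho-\rho_\star,m).
\]
Kawashima \cite{Ka} proved that $X=0$ is stable in $H^s(\R^2)$ for
$s\geq3$. Hoff and Zumbrun \cite{HZ1,HZ2} described the long-time
behaviour of integrable perturbations, and Kobayashi and Shibata
\cite{KS} refined their linear estimates. An integrable momentum forces
$\beta=0$. Rodrigues \cite{Ro} extended the analysis to data for which the
dipole is present, and it is his theorem that we prove here.

Let $S$ be the Green kernel of the linearised system
\begin{equation}\label{lin}
\partial_t\tilde\rho+\dv m=0,\qquad
\partial_tm+c^2\nabla\tilde\rho=\nu\,\Delta m+(2\kappa-\nu)\,\nabla\dv m .
\end{equation}
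Write $m=m_\pa+m_\perp$, where $m_\pa$ is curl-free and $m_\perp$ is
divergence-free, and define the projections
$\Pi_\pa X=\Xpar=(\tilde\rho,m_\pa)$ and $\Pi_\perp X=(0,m_\perp)$. The
norm of $L^p(\R^2)$ is $\nn{\cdot}{p}$, and $\jt t=1+t$. The decay
exponents of heat and of viscous sound waves, and the smaller of the two,
are
\[
h_p=1-\frac1p,\qquad w_p=\frac54-\frac3{2p},\qquad\gamma_p=\min(h_p,w_p).
\]
Thus $\gamma_p=w_p$ if $p\leq2$ and $\gamma_p=h_p$ if $p\geq2$.

\begin{theorem}\label{main}
Let $s\geq5$ be an integer. There are $\varepsilon_0,K>0$ such that, if
\[
E=\nn{X_0}{H^s}+\nn{\Xopar}{1}+\nn{(1+|\cdot|)\rot m_0}{1}\leq\varepsilon_0,
\]
then \eqref{NS} has a unique global classical solution with $X(0)=X_0$,
and the following holds for every multi-index $\sigma$ of length
$k\leq(s-5)/2$.
\begin{enumerate}
\item For $t>0$ and $1\leq p\leq\infty$,
\begin{equation}\label{T1}
\nn{D^\sigma(X(t)-S(t)\star X_0)}{p}\leq
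KE^2\,\ln(1+t)\,\jt t^{-\gamma_p-\frac{k+1}2}.
\end{equation}
\item For $t>0$ and $2\leq p\leq\infty$,
\begin{equation}\label{T2}
\nn{D^\sigma\Xpar(t)}{p}\leq KE\,\jt t^{-w_p-\frac k2}.
\end{equation}
\item If $D^\sigma\Xopar$ is integrable then, for $t\geq1$ and $1\leq p<2$,
\begin{equation}\label{T3}
\nn{D^\sigma\Xpar(t)}{p}\leq
K\big(E+\nn{D^\sigma\Xopar}{1}\big)\,t^{-w_p-\frac k2}.
\end{equation}
\item Define $\beta$ by $\rho_\star\nu\,\beta=-\int_{\R^2}x\,\rot m_0(x)\,dx$.
For $2\leq p\leq\infty$,
\begin{gather}
\nn{D^\sigma m_\perp(t)}{p}\leq KE\,\jt t^{-h_p-\frac k2},\qquad t>0,\label{T4}\\
\lim_{t\to\infty}t^{h_p+\frac k2}\,
\nn{D^\sigma(m_\perp(t)-\rho_\star u^\beta(t))}{p}=0.\label{T4b}
\end{gather}
\item If $E'=E+\nn{(1+|\cdot|^2)\rot m_0}{1}$ is finite then, for $t\geq1$
and $1\leq p\leq\infty$,
\begin{equation}\label{T5}
\nn{D^\sigma\big(X(t)-(0,\rho_\star u^\beta(t))\big)}{p}\leq
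K\big(E'+\nn{D^\sigma\Xopar}{p}\big)\,t^{-w_p-\frac k2}.
\end{equation}
The term $\nn{D^\sigma\Xopar}{p}$ may be omitted if and only if
$\frac1p\leq1-\frac k{2s}$. In particular it may be omitted when
$\sigma=0$ or $p\geq2$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:}\\[1ex]
{\bf 1.} Parts 1 to 4 are those of \cite[Theorem~1]{Ro}. Part 5 is stated
there for $p>1$, with a constant depending on $p$, and without the term
$\nn{D^\sigma\Xopar}{p}$. That statement is false when
$\frac1p>1-\frac k{2s}$, because the flow does not smooth the density. We
obtain it in every other case, with a uniform constant, and we also reach
$p=1$.\\[1ex]
{\bf 2.} The linearised system displayed in \cite{Ro} is \eqref{lin} with
$\rho_\star=1$. The condition $c>0$ is assumed there too.

\medskip
The proof in \cite{Ro} compares $S$ with the kernel of an artificial
viscosity system, takes point-wise bounds for the latter from \cite{HZ2},
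and treats high frequencies by series expansions and multiplier theorems.
Duhamel's integral is then cut into four pieces for $p\geq2$ and eight for
$p<2$. Two observations allow us to avoid these steps.

First, at low frequencies the exact acoustic symbol is a sum of two terms
$e^{\pm\ii ct|\eta|}\phi_\pm$, where $\phi_\pm$ obeys the same bounds as a
heat symbol. No approximation is therefore needed. An estimate for waves
with frequencies in an annulus, summed over dyadic scales, gives the
decay of $S$. Without the oscillating factor, the same estimate handles
high frequencies, the projections and the rate of convergence to the
dipole.

Second, the continuity argument needs only $L^2$ norms. Interpolating them
with Kawashima's bound shows that the high frequencies of Duhamel's
integral decay at the fastest rate occurring in \eqref{T1}. The low
frequencies are covered by a single inequality for $p=1,2,\infty$.

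Several ingredients are borrowed. The use of Duhamel's formula in the
variables $(\rho,m)$, with Kawashima's bound for the top derivatives,
comes from \cite{HZ1,Ro}, and the boundedness of $\widehat{m_{0,\perp}}$
comes from \cite{Ro}. The estimate on an annulus is a classical fact about
the wave equation. Our proof of it combines a Cauchy-Schwarz argument of
Carlson-Beurling type with Strauss' radial inequality \cite{St} and a
rotation field, as in Klainerman's method \cite{Kl}. Dyadic methods give
heat-like decay rates for \eqref{NS} in \cite{DX,XX}. They are combined
with estimates for the wave group, to study viscous waves, in
\cite{DE,IO,GSY}; see also \cite{CG}.

Section~1 deals with the linear equations and Section~2 with the
non-linear terms. Apart from textbook inequalities, the only result we
quote is Kawashima's existence theorem, which \cite{Ro} quotes as well.
We write $\widehat f(\eta)=\int f(x)e^{-\ii x\cdot\eta}dx$, and $\nabla^jf$
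is the collection of all derivatives of order $j$. The constants $C$
(large) and $b>0$ (small) may change from line to line, but do not depend
on $t$, $p$ or $X_0$.

\section{Linear equations}

\subsection{Waves localised in frequency}

\begin{definition}
On a region of $\R^2\setminus\{0\}$, we write $\phi=\OO(g)$ if $\phi$ is
$C^2$ in $\eta$ and $|\eta|^{|\alpha|}|D_\eta^\alpha\phi|\leq Cg$ for
$|\alpha|\leq2$, uniformly in $\eta$ and in the parameters, such as $t$.
\end{definition}

We have $\OO(g)\,\OO(g')=\OO(gg')$, and a smooth homogeneous function of
degree $k$ is $\OO(|\eta|^k)$. If $z=\OO(g)$ and $\mathrm{Re}\,z\leq0$, the
chain rule gives
\begin{equation}\label{exp}
e^z=\OO\big((1+g)^2e^{\mathrm{Re}\,z}\big),\qquad e^z-1=\OO(g+g^2).
\end{equation}

\begin{proposition}\label{annulus}
Let $r>0$, $R\in\R$, and let $\phi=\OO(1)$ be supported in
$\{r/2\leq|\eta|\leq2r\}$. Then, uniformly in $r$ and $R$,
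\[
\nn{\Fi(e^{\ii R|\eta|}\phi)}{p}\leq C\,r^{2h_p}\,(1+|R|r)^{\frac1p-\frac12},
\qquad1\leq p\leq\infty.
\]
\end{proposition}

\begin{proof}
By scaling and H\"older's inequality we may take $r=1$ and
$p\in\{1,\infty\}$. Let $f=\Fi(e^{\ii R|\eta|}\phi)$, $L=1+|R|$ and
$W(x)=L+\big||x|^2-R^2\big|$. The Fourier transform of $(R^2-|x|^2)f$ is
\[
(R^2+\Delta)(e^{\ii R|\eta|}\phi)=e^{\ii R|\eta|}
\Big(\Delta\phi+\frac{\ii R}{|\eta|}\,(\phi+2\,\eta\cdot\nabla\phi)\Big),
\]
which is bounded by $CL$ and supported in $\{|\eta|\leq2\}$. Hence
$\nn{Wf}{2}+\nn{Wf}{\infty}\leq CL$. Since
\[
\nn{W^{-1}}{2}^2=\pi\int_0^\infty\frac{dy}{(L+|y-R^2|)^2}\leq\frac{2\pi}L,
\]
the Cauchy-Schwarz inequality gives $\nn f1\leq CL^{1/2}$.

If $|R|\leq1$ or $|x|\leq|R|/2$, then $W(x)\geq L^2/C$, so that
$|f(x)|\leq C/L$. Otherwise $|x|\geq L/4$, and we use polar coordinates
$(\varrho,\theta)$. For smooth $g\in H^1$, integrating
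$\partial_\varrho|g|^2$ from $\varrho$ to infinity gives
\[
\varrho\int_0^{2\pi}|g(\varrho,\theta)|^2\,d\theta\leq2\,\nn g2\,\nn{\nabla g}2 .
\]
Rotations commute with the Fourier transform, so
$\partial_\theta f=\Fi(e^{\ii R|\eta|}\partial_\theta\phi)$. Thus $f$ and
$\partial_\theta f$ are bounded in $H^1$. Apply the last inequality to
both. Sobolev's inequality on the circle then yields
$|x|\,|f(x)|^2\leq C$, whence $\nn f\infty\leq CL^{-1/2}$.
\end{proof}

From now on $r$ runs over the dyadic numbers $2^j$, $j\in\mathbf Z$. Fix
a smooth function $\chi$ equal to $1$ for $|\eta|\leq1$ and to $0$ for
$|\eta|\geq2$. Put $\chi_r=\chi(\cdot/r)$ and $\psi_r=\chi_r-\chi_{r/2}$.
Then $\psi_r=\OO(1)$ is supported in $\{r/2\leq|\eta|\leq2r\}$, and
$\sum_r\psi_r=1$ away from the origin. Fix also a dyadic number
$r_0\leq c/(4\kappa)$.

\begin{corollary}\label{sum}\ 
\begin{enumerate}
\item Let $\phi=\OO(|\eta|^ke^{-b\jt t|\eta|^2})$, where $k\geq0$. If
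$p\in\{1,2,\infty\}$ and $(p,k)\neq(1,0)$ then, for $t\geq0$,
\[
\nn{\Fi\phi}p\leq C\jt t^{-h_p-\frac k2},\qquad
\nn{\Fi(e^{\pm\ii ct|\eta|}\phi)}p\leq C\jt t^{-w_p-\frac k2}.
\]
\item If $\phi=\OO(|\eta|^{-1})$ vanishes for $|\eta|\leq r_0$, then
$\nn{\Fi\phi}1\leq C$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{annulus} to each $\psi_r\phi$, with $R=0$ or
$R=\pm ct$. Part 2 follows from $\sum_{r\geq r_0}r^{-1}<\infty$. The first
bound of part 1 follows from
\begin{equation}\label{geom}
\sum_rr^ae^{-b\jt tr^2}\leq C\jt t^{-a/2},\qquad a>0,
\end{equation}
with $a=k+2h_p$. For the second bound, each term carries the further
factor $(1+ctr)^{\frac1p-\frac12}$. It equals $1$ if $p=2$, is at most
$1+(ctr)^{1/2}$ if $p=1$, and is at most $\min(1,(ctr)^{-1/2})$ if
$p=\infty$. By \eqref{geom}, the bound is multiplied by $1$,
$C\jt t^{1/4}$ and $C\jt t^{-1/4}$ respectively, that is by
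$C\jt t^{h_p-w_p}$.
\end{proof}

\subsection{Curl-free part}

Under \eqref{lin}, $m_\perp$ solves $\partial_tm_\perp=\nu\Delta m_\perp$,
while
\[
\partial_t\widehat{\Xpar}=(B-2\kappa|\eta|^2)\,\widehat{\Xpar},\qquad
B=\begin{bmatrix}2\kappa|\eta|^2&-\ii\,{}^{\mathrm t}\eta\\
-\ii c^2\eta&0\end{bmatrix}.
\]
The vector $\widehat{\Xpar}(\eta)$ lies in the invariant plane
$\mathbf C\times\mathbf C\eta$. On this plane $B-2\kappa|\eta|^2$ has
characteristic polynomial $Q(z)=z^2+2\kappa|\eta|^2z+c^2|\eta|^2$ and
resolvent $(z+B)/Q(z)$. Hence $\Xpar(t)=\Spar(t)\star\Xopar$, where
\begin{equation}\label{green}
\widehat{\Spar}=\frac1{2\pi\ii}\oint\frac{e^{tz}(z+B)}{Q(z)}\,dz
=\sum_\pm e^{tz_\pm}M_\pm,\qquad M_\pm=\pm\frac{z_\pm+B}{z_+-z_-}.
\end{equation}
The contour surrounds the roots $z_\pm$ of $Q$, and the second expression
is valid when they are distinct. Note that $M_++M_-=I$. Let
$d=c^2/(2\kappa)$ and $J=\mathrm{diag}(1,0,0)$.

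\begin{proposition}\label{symbol}
In the region $|\eta|\geq r_0$,
\begin{align}
\widehat{\Spar}&=\OO(e^{-bt}),&&t\geq0,\label{H1}\\
\widehat{\Spar}&=e^{-dt}J+\OO(e^{-bt}|\eta|^{-1}),&&t\geq1.\label{H2}
\end{align}
In the region $0<|\eta|\leq2r_0$,
\begin{align}
\widehat{\Spar}&=\textstyle\sum_\pm e^{\pm\ii ct|\eta|}\,\OO(e^{-b\jt t|\eta|^2}),
&&t\geq0,\label{L1}\\
\widehat{\Spar}&=I+\OO(t|\eta|),&&0\leq t|\eta|\leq2.\label{L2}
\end{align}
\end{proposition}

\begin{proof}
\emph{High frequencies.} For $|\eta|\geq2c/\kappa$ put
$q=(1-c^2\kappa^{-2}|\eta|^{-2})^{1/2}$. Then $\frac12\leq q\leq1$,
$q=1+\OO(|\eta|^{-2})$, and
\[
z_-=-\kappa|\eta|^2(1+q),\qquad z_+=-d-d\,\frac{1-q}{1+q},\qquad
z_+-z_-=2\kappa|\eta|^2q .
\]
Therefore $M_+=J+\OO(|\eta|^{-1})$ and $M_-=\OO(1)$. By \eqref{exp},
\[
e^{tz_+}=e^{-dt}\big(1+\OO(\jt t^2|\eta|^{-2})\big),\qquad
e^{tz_-}=\OO(e^{-\kappa t|\eta|^2}).
\]
This gives \eqref{H1} and \eqref{H2} for such $\eta$. For
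$r_0\leq|\eta|\leq2c/\kappa$ the roots stay in a compact subset of
$\{\mathrm{Re}\,z<0\}$. We fix a contour around that set in the same
half-plane and differentiate \eqref{green} under the integral. This gives
\eqref{H1}, which implies \eqref{H2} for bounded $|\eta|$.

\emph{Low frequencies.} For $|\eta|\leq2r_0$ we have $\kappa|\eta|\leq c/2$
and
\[
z_\pm=-\kappa|\eta|^2\pm\ii|\eta|\sqrt{c^2-\kappa^2|\eta|^2}.
\]
So $M_\pm=\OO(1)$, and $t(z_\pm\mp\ii c|\eta|)$ is $\OO(t|\eta|^2)$ with
real part $-\kappa t|\eta|^2$. As $|\eta|$ is bounded, the first rule in
\eqref{exp} gives \eqref{L1}. The second rule gives \eqref{L2}, since
$\widehat{\Spar}-I=\sum_\pm(e^{tz_\pm}-1)M_\pm$ and $tz_\pm=\OO(t|\eta|)$.
\end{proof}

We split any kernel $T$ as $T^{LF}+T^{HF}$, with
$\widehat{T^{LF}}=\chi_{r_0}\widehat T$.

\begin{proposition}\label{sound}
For $t\geq1$, $1\leq p\leq\infty$ and $|\sigma|=k$,
\[
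\nn{D^\sigma\Spar(t)\star f}p\leq
C\,t^{-w_p-\frac k2}\big(\nn f1+\nn{D^\sigma f}p\big).
\]
\end{proposition}

\begin{proof}
By \eqref{H2} and part 2 of Corollary~\ref{sum}, $\Spar^{HF}(t)$ is a
measure of total variation at most $Ce^{-bt}$. It contributes at most
$Ce^{-bt}\nn{D^\sigma f}p$. It remains to show that
$\nn{D^\sigma\Spar^{LF}(t)}p\leq Ct^{-w_p-k/2}$, and by H\"older's
inequality we may take $p\in\{1,\infty\}$. This follows from \eqref{L1}
and Corollary~\ref{sum} unless $(p,k)=(1,0)$. In that case let $r_1$ be
the largest dyadic number not exceeding $\min(r_0,1/t)$, and write
\[
\widehat{\Spar^{LF}}=\chi_{r_1}I+\sum_{r\leq r_1}\psi_r\,(\widehat{\Spar}-I)
+\sum_{r_1<r\leq r_0}\psi_r\,\widehat{\Spar}.
\]
In the last sum $tr>1$. Proposition~\ref{annulus}, used with \eqref{L2}
and \eqref{L1}, gives
\[
\nn{\Spar^{LF}(t)}1\leq\nn{\Fi\chi}1+C\sum_{r\leq1/t}tr
+C\sum_r(tr)^{1/2}e^{-b\jt tr^2},
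\]
which is at most $Ct^{1/4}$ by \eqref{geom}.
\end{proof}

\subsection{The full Green kernel}

Let $\Pi$ be any one of $\Pi_\pa$, $\Pi_\perp$ and the identity, and put
$T=\Pi S$. Thus $\widehat T$ is $\widehat{\Spar}\widehat{\Pi_\pa}$, or
$e^{-\nu t|\eta|^2}\widehat{\Pi_\perp}$, or their sum.

\begin{proposition}\label{full}
For $t\geq0$ and integers $j,k\geq0$,
\begin{align}
\nn{\nabla^kT^{LF}(t)}p&\leq C\jt t^{-\gamma_p-\frac k2},
&&p\in\{1,2,\infty\},\ (p,k)\neq(1,0),\label{LF}\\
\nn{T^{HF}(t)\star f}{H^j}&\leq Ce^{-bt}\nn{\nabla^jf}2,\label{HF2}\\
\nn{\nabla^kT^{HF}(t)\star f}1&\leq Ce^{-bt}\nn{\nabla^jf}1,&&k<j.\label{HF1}
\end{align}
\end{proposition}

\begin{proof}
The symbols of the projections are homogeneous of degree zero, hence
$\OO(1)$, and $e^{-\nu t|\eta|^2}=\OO(e^{-\nu t|\eta|^2/2})$. So
\eqref{LF} follows from \eqref{L1} and Corollary~\ref{sum}. By \eqref{H1},
$\widehat{T^{HF}}=\OO(e^{-bt})$, and this symbol vanishes for
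$|\eta|\leq r_0$. Plancherel's theorem gives \eqref{HF2}. Finally, if
$|\sigma|=k<j$, then
\[
\eta^\sigma\,\widehat{T^{HF}}\,\widehat f=\sum_{|\alpha|=j}\frac{j!}{\alpha!}
\Big[\frac{\eta^{\sigma+\alpha}}{|\eta|^{2j}}\,\widehat{T^{HF}}\Big]\,
\eta^\alpha\widehat f .
\]
Each bracket is $\OO(e^{-bt}|\eta|^{-1})$, so part 2 of
Corollary~\ref{sum} gives \eqref{HF1}.
\end{proof}

\subsection{Divergence-free part}

We now use the localisation of the vorticity. Recall Agmon's inequality
\begin{equation}\label{agmon}
\nn f\infty^2\leq C\,\nn f2\,\nn{\nabla^2f}2 .
\end{equation}

\begin{proposition}\label{data}
Let $E$, $E'$ and $\beta$ be as in Theorem~\ref{main}, with $E$ finite,
and put $Z(t)=K_\nu(t)\star m_{0,\perp}-\rho_\star u^\beta(t)$. Let
$k\leq s-2$.
\begin{enumerate}
\item For $t\geq0$ and $2\leq p\leq\infty$,\quad
$\nn{\nabla^kT(t)\star X_0}p\leq CE\jt t^{-h_p-k/2}$.
\item For $2\leq p\leq\infty$,\quad
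$t^{h_p+k/2}\nn{\nabla^kZ(t)}p\to0$ as $t\to\infty$.
\item For $t\geq1$ and $1\leq p\leq\infty$,\quad
$\nn{\nabla^kZ(t)}p\leq CE'\,t^{-h_p-(k+1)/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $\omega=\rot m_0$. Then $\widehat\omega$ is $C^1$,
$|\nabla\widehat\omega|\leq E$, and
$\widehat{m_{0,\perp}}=-\ii\eta^\perp|\eta|^{-2}\,\widehat\omega$. The last
function is square-integrable, so $\widehat\omega(0)=0$. Hence
$|\widehat{m_{0,\perp}}|\leq E$ and $|\widehat{X_0}|\leq CE$. By
\eqref{L1} and \eqref{HF2}, for $j\leq s$,
\[
\nn{\nabla^jT(t)\star X_0}2\leq
CE\,\nn{\,|\eta|^je^{-b\jt t|\eta|^2}}2+CEe^{-bt}\leq CE\jt t^{-\frac{j+1}2}.
\]
The case $p=\infty$ follows from \eqref{agmon}, and the others from
H\"older's inequality.

2. The definition of $\beta$ means that
$\nabla\widehat\omega(0)=\ii\rho_\star\nu\beta$. So, by \eqref{dipole},
\[
\widehat Z=e^{-\nu t|\eta|^2}\zeta,\qquad
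\zeta(\eta)=-\frac{\ii\eta^\perp}{|\eta|^2}
\big(\widehat\omega(\eta)-\eta\cdot\nabla\widehat\omega(0)\big).
\]
The function $\zeta$ is bounded and tends to $0$ at the origin. With
$1/p'=h_p$, the Hausdorff-Young inequality and dominated convergence give
\[
t^{h_p+\frac k2}\nn{\nabla^kZ(t)}p\leq
C\,\nn{\,|\eta|^ke^{-\nu|\eta|^2}\zeta(\eta/\sqrt t)}{p'}\longrightarrow0 .
\]

3. If $E'$ is finite, $\widehat\omega$ is $C^2$ and
$|\nabla^2\widehat\omega|\leq CE'$. Taylor's formula gives
$\zeta=\OO(E'|\eta|)$. Apply Corollary~\ref{sum} with $k+1$ in place of
$k$, then H\"older's inequality.
\end{proof}

\section{Non-linear terms}

The solution is provided by the following result.

\begin{theorem}[Kawashima \cite{Ka}]\label{kawa}
Let $s\geq3$ be an integer. If $\nn{X_0}{H^s}$ is small enough, then
\eqref{NS} has a unique global classical solution
$X\in C([0,\infty);H^s)$ with $X(0)=X_0$, and
$\nn{X(t)}{H^s}\leq C\nn{X_0}{H^s}$ for all $t\geq0$.
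\end{theorem}

We take $\varepsilon_0$ so small that this applies and
$|X|\leq\rho_\star/2$ everywhere. Put $v=m/\rho-m/\rho_\star$ and
\[
F=-\frac{m\otimes m}\rho-\big(P(\rho)-P(\rho_\star)-c^2\tilde\rho\big)I
+\mu\nabla v+(\mu+\lambda)(\dv v)I .
\]
Then \eqref{NS} is \eqref{lin} with the source $(0,\dv F)$. With $\Pi$ and
$T=\Pi S$ as above, Duhamel's formula reads
\begin{equation}\label{duhamel}
\Pi X(t)=T(t)\star X_0+Y(t),\qquad
Y(t)=\int_0^tT(t-\tau)\star(0,\dv F(\tau))\,d\tau .
\end{equation}
Let $n$ be the integer part of $(s-5)/2$, so that $s\geq2n+5$, and define
\[
A(t)=E+\sup_{0\leq\tau\leq t}\ \max_{0\leq j\leq n+2}\
\jt\tau^{\frac{j+1}2}\nn{\nabla^jX(\tau)}2 .
\]

\subsection{The source term}

We shall use that $j\mapsto\nn{\nabla^jf}2$ is logarithmically convex, by
Plancherel's theorem and H\"older's inequality. We also need Moser's
inequalities \cite[Proposition~2.1]{Ma},
\[
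\nn{\nabla^j(fg)}2\leq C\big(\nn f\infty\nn{\nabla^jg}2+\nn g\infty\nn{\nabla^jf}2\big),
\qquad\nn{\nabla^jH(X)}2\leq C\nn{\nabla^jX}2,
\]
where $H$ is smooth on the ball $\{|X|\leq\rho_\star/2\}$ and $H(0)=0$.

\begin{proposition}\label{source}
For $0\leq\tau\leq t$,
\begin{align}
\nn{\nabla^jF(\tau)}1&\leq CA(t)^2\jt\tau^{-1-\frac j2},\qquad j\leq n+1,\label{F1}\\
\nn{\nabla^{n+2}F(\tau)}1+\nn{\nabla^{n+3}F(\tau)}2
&\leq CA(t)^2\jt\tau^{-\frac{n+3}2}.\label{F2}
\end{align}
\end{proposition}

\begin{proof}
Each entry of $F$ is a sum of terms $G(X)$ and $\partial_i\,G(X)$, where
$G$ is smooth and vanishes to second order at $0$. Write
$G(X)=X\cdot H(X)$ with $H(0)=0$. Moser's inequalities give
$\nn{\nabla^jG(X)}2\leq C\nn X\infty\nn{\nabla^jX}2$. Together with
Leibniz' rule and logarithmic convexity, they also give
\[
\nn{\nabla^jG(X)}1\leq C\sum_{i\leq j}\nn{\nabla^iX}2\nn{\nabla^{j-i}X}2
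\leq C\nn X2\nn{\nabla^jX}2 .
\]
Thus, for $j\leq s-1$,
\begin{equation}\label{tame}
\nn{\nabla^jF}1\leq C\nn X2\nn{\nabla^jX}{H^1},\qquad
\nn{\nabla^jF}2\leq C\nn X\infty\nn{\nabla^jX}{H^1}.
\end{equation}
The first inequality gives \eqref{F1}. Next,
$\nn{\nabla^{2n+5}X}2\leq CE$ by Theorem~\ref{kawa}. Interpolating between
the orders $n+2$ and $2n+5$, we get
\[
\nn{\nabla^{n+2+i}X(\tau)}2\leq CA(t)\,\jt\tau^{-\frac{n+3-i}2},\qquad i=0,1,2 .
\]
Moreover $\nn{X(\tau)}2\leq A(t)\jt\tau^{-1/2}$, and
$\nn{X(\tau)}\infty\leq CA(t)\jt\tau^{-1}$ by \eqref{agmon}. Inserting
these bounds in \eqref{tame} gives \eqref{F2}.
\end{proof}

\subsection{Duhamel's integral}

\begin{proposition}\label{integral}
For $t\geq0$, $k\leq n$ and $1\leq p\leq\infty$,
\begin{align}
\nn{\nabla^kY(t)}p&\leq CA(t)^2\,\ln(1+t)\,\jt t^{-\gamma_p-\frac{k+1}2},\label{Y1}\\
\nn{\nabla^{n+2}Y(t)}2&\leq CA(t)^2\,\jt t^{-\frac{n+3}2}.\label{Y2}
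\end{align}
\end{proposition}

\begin{proof}
Since $\gamma_p$ is affine in $1/p$ on each side of $p=2$, we may take
$p\in\{1,2,\infty\}$. Write $A=A(t)$ and $Y=Y^{LF}+Y^{HF}$.

\emph{High frequencies.} We use \eqref{HF2} with $j=n+2$, \eqref{HF1} with
$j=n+1$, and \eqref{F2}. As $\jt t\leq\jt\tau\jt{t-\tau}$, we find for
$k\leq n$
\begin{align*}
\nn{Y^{HF}(t)}{H^{n+2}}+\nn{\nabla^kY^{HF}(t)}1
&\leq CA^2\int_0^te^{-b(t-\tau)}\jt\tau^{-\frac{n+3}2}d\tau\\
&\leq CA^2\min(1,t)\,\jt t^{-\frac{n+3}2}.
\end{align*}
Now $H^2\subset L^\infty$, $\min(1,t)\leq C\ln(1+t)$ and
$\gamma_p+\frac{k+1}2\leq\frac{n+3}2$. So $Y^{HF}$ satisfies both
\eqref{Y1} and \eqref{Y2}.

\emph{Low frequencies.} In $\nabla^kY^{LF}$ there are $k+1$ derivatives to
share between the kernel and $F$. For $\tau\leq t/2$ we put all of them on
the kernel. For $\tau\geq t/2$ we put $l$ of them on the kernel, where
$(p,l)\neq(1,0)$ and $0\leq k+1-l\leq n+1$. Young's inequality, \eqref{LF}
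and \eqref{F1} give
\begin{multline*}
\nn{\nabla^kY^{LF}(t)}p\leq
CA^2\,\jt t^{-\gamma_p-\frac{k+1}2}\int_0^{t/2}\frac{d\tau}{\jt\tau}\\
+CA^2\,\jt t^{-1-\frac{k+1-l}2}\int_{t/2}^t\frac{d\tau}{\jt{t-\tau}^{\gamma_p+l/2}} .
\end{multline*}
For $k\leq n$, choose $l=1$ if $p=1$ and $l=0$ otherwise. Then
$\gamma_p+l/2\leq1$, so the last integral is at most
$\jt t^{1-\gamma_p-l/2}\ln(1+t)$. This proves \eqref{Y1}. For $k=n+2$ and
$p=2$, choose $l=2$. The last integral is then bounded, which proves
\eqref{Y2}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We may assume $E>0$. Take for $\Pi$ the identity. By \eqref{Y1} with
$(p,k)=(2,0)$, \eqref{Y2} and logarithmic convexity,
\[
\nn{\nabla^jY(t)}2\leq CA(t)^2\jt t^{-\frac{j+1}2},\qquad j\leq n+2 .
\]
With \eqref{duhamel} and part 1 of Proposition~\ref{data}, this gives a
constant $C_0$ such that
\[
A(0)\leq C_0E,\qquad A(t)\leq C_0\big(E+A(t)^2\big).
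\]
If $4C_0^2\varepsilon_0<1$, the continuous function $A$ cannot take the
value $2C_0E$. Hence $A(t)\leq2C_0E$ for all $t$, and \eqref{Y1} becomes
\eqref{T1}.

Both $h_p$ and $w_p$ are at most $\gamma_p+\frac14$. So, for each of the
three choices of $\Pi$, estimate \eqref{Y1} also yields
\[
\nn{D^\sigma Y(t)}p\leq CE^2\,\jt t^{-\max(h_p,w_p)-\frac k2-\frac18},
\qquad1\leq p\leq\infty .
\]
It is therefore enough to prove \eqref{T2}--\eqref{T5} with $X$ replaced
by the linear solution
\[
S(t)\star X_0=\Spar(t)\star\Xopar+\big(0,\rho_\star u^\beta(t)+Z(t)\big).
\]
By Sobolev's and H\"older's inequalities, $\nn{D^\sigma\Xopar}p$ is at most
$CE$ if $p\geq2$, and at most $E+\nn{D^\sigma\Xopar}1$ if $p<2$. Thus
Proposition~\ref{sound} gives \eqref{T2} and \eqref{T3} for $t\geq1$.
Part 1 of Proposition~\ref{data} gives \eqref{T2} for $t\leq1$, as well as
\eqref{T4}. Part 2 gives \eqref{T4b}. Part 3 and Proposition~\ref{sound}
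give \eqref{T5}, since $h_p+\frac12\geq w_p$.

\medskip
It remains to decide when $\nn{D^\sigma\Xopar}p$ can be omitted from
\eqref{T5}. Define $p_0\in[1,2]$ by $\frac1{p_0}=1-\frac k{2s}$. The
Gagliardo-Nirenberg inequality \cite{Ni}
\[
\nn{\nabla^kf}{p_0}\leq C\,\nn f1^{1-k/s}\,\nn{\nabla^sf}2^{k/s}
\]
bounds this term by $CE$ for $p=p_0$. The same bound holds for $p=\infty$,
hence for all $p\geq p_0$.

Conversely, suppose that for some $p$ and $\sigma$ estimate \eqref{T5}
holds without this term, for all small data and with some constant. Apply
it at $t=1$ to $X_0=(\varepsilon f,0)$, where $f$ is a real Schwartz
function. Here $\beta=0$ and $E'=E$. Divide by $\varepsilon$ and let
$\varepsilon\to0$. By \eqref{T1},
\begin{equation}\label{false}
\nn{D^\sigma\Spar(1)\star(f,0)}p\leq C_p\big(\nn f{H^s}+\nn f1\big).
\end{equation}
By linearity this extends to complex $f$. Take
$f(x)=e^{\ii N(x_1+x_2)}\varphi(x/N^s)$, where $\widehat\varphi$ is smooth,
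compactly supported and not zero, and let $N\to\infty$. The right-hand side
of \eqref{false} is $O(N^{2s})$, while
$\nn{D^\sigma f}p\sim N^{k+2s/p}\nn\varphi p$. For large $N$ the support of
$\widehat f$ lies in $\{|\eta|\geq N\}$, so \eqref{H2} and
Proposition~\ref{annulus} give
\[
\nn{D^\sigma\Spar(1)\star(f,0)-e^{-d}(D^\sigma f,0)}p
\leq C\sum_{r\geq N/2}\frac1r\,\nn{D^\sigma f}p\leq\frac CN\,\nn{D^\sigma f}p .
\]
Thus \eqref{false} forces $k+2s/p\leq2s$, that is $p\geq p_0$.
Theorem~\ref{main} is proved.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{CG} R.~Chen and Z.~Guo. Heat-wave semigroup estimates and the
compressible Navier-Stokes equations. arXiv:2611.22127, 2026.

\bibitem{DE} M.~D'Abbicco and M.~R. Ebert. Sharp $L^p$-$L^q$ estimates for
evolution equations with damped oscillations. Preprint, 2023.

\bibitem{DX} R.~Danchin and J.~Xu. Optimal time-decay estimates for the
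compressible Navier-Stokes equations in the critical $L^p$ framework.
{\em Arch. Ration. Mech. Anal.}, 224:53--90, 2017.

\bibitem{GW1} Th.~Gallay and C.~E. Wayne. Invariant manifolds and the
long-time asymptotics of the Navier-Stokes and vorticity equations on
$\R^2$. {\em Arch. Ration. Mech. Anal.}, 163:209--258, 2002.

\bibitem{GW2} Th.~Gallay and C.~E. Wayne. Global stability of vortex
solutions of the two-dimensional Navier-Stokes equation.
{\em Comm. Math. Phys.}, 255:97--129, 2005.

\bibitem{GSY} Z.~Guo, Z.~Song and M.~Yang. Global well-posedness for the 3D
compressible Navier-Stokes equations in optimal Besov space.
arXiv:2509.17005, 2025.

\bibitem{HZ1} D.~Hoff and K.~Zumbrun. Multi-dimensional diffusion waves for
the Navier-Stokes equations of compressible flow.
{\em Indiana Univ. Math. J.}, 44:603--676, 1995.

\bibitem{HZ2} D.~Hoff and K.~Zumbrun. Pointwise decay estimates for
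multidimensional Navier-Stokes diffusion waves.
{\em Z. Angew. Math. Phys.}, 48:597--614, 1997.

\bibitem{IO} T.~Iwabuchi and D.~\'O hAodha. Optimality of the decay estimate
of solutions to the linearised curl-free compressible Navier-Stokes
equations. {\em J. Math. Fluid Mech.}, 26, 2024.

\bibitem{Ka} S.~Kawashima. {\em Systems of a hyperbolic-parabolic composite
type, with applications to the equations of magnetohydrodynamics}.
PhD thesis, Kyoto University, 1983.

\bibitem{Kl} S.~Klainerman. Uniform decay estimates and the Lorentz
invariance of the classical wave equation.
{\em Comm. Pure Appl. Math.}, 38:321--332, 1985.

\bibitem{KS} T.~Kobayashi and Y.~Shibata. Remark on the rate of decay of
solutions to linearized compressible Navier-Stokes equations.
{\em Pacific J. Math.}, 207:199--234, 2002.

\bibitem{Ma} A.~Majda. {\em Compressible fluid flow and systems of
conservation laws in several space variables}. Springer, 1984.

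\bibitem{Ni} L.~Nirenberg. On elliptic partial differential equations.
{\em Ann. Scuola Norm. Sup. Pisa (3)}, 13:115--162, 1959.

\bibitem{Ro} L.~M. Rodrigues. Vortex-like finite-energy asymptotic profiles
for isentropic compressible flows. arXiv:0804.1710, 2008.

\bibitem{St} W.~A. Strauss. Existence of solitary waves in higher
dimensions. {\em Comm. Math. Phys.}, 55:149--162, 1977.

\bibitem{XX} Z.~Xin and J.~Xu. Optimal decay for the compressible
Navier-Stokes equations without additional smallness assumptions.
arXiv:1812.11714.

\end{thebibliography}

\end{document}
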